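\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\1{\mathbf{1}}
\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\im{\mathrm{i}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ex{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\Var{\operatorname{Var}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\uN{\underline{N}}
\def\uZ{\underline{Z}}

\begin{document}

\title{Existence and left tail of the density for supercritical branching processes in varying and random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:} Let $(Z_n)$ be a branching process in a varying environment and let $W$ be the limit of $Z_n/\Ex Z_n$. We show that, whatever the environment, the law of $W$ is singular below some threshold and absolutely continuous above it. For offspring laws with bounded means and a third moment bound, we identify this threshold, up to a constant factor, with the abscissa of convergence of a series $\sum_j\e^{-xv_j}$ built from the offspring means and variances. If one-child families are possible in every generation, this gives a necessary and sufficient condition for $W$ to have a density, and the density is then continuous. The threshold can be nontrivial, even for binary splitting. For a stationary ergodic environment with $\E\log m_0<\infty$, we prove that the Seneta--Heyde limit has a continuous quenched density, with no $L\log L$ condition. Under logarithmic integrability conditions we also obtain the quenched local limit theorem and the exact quenched left tail of the density, in both the Schr\"oder and the B\"ottcher cases.
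\bigskip

\section{Introduction}

The limit of a normalized supercritical Galton--Watson process is well understood. It has a continuous density on $(0,\infty)$ (Dubuc \cite{Dubuc}). A finite mean is enough for this and for a local limit theorem (Dubuc and Seneta \cite{DubucSeneta}). If one-child families are possible (the Schr\"oder case), the density behaves near $0$ like a power times a multiplicatively periodic function (Biggins and Bingham \cite{BB}). If every family has at least two members (the B\"ottcher case), its exact asymptotics were found by Fleischmann and Wachtel \cite{FW}.

Less is known when the offspring law changes with the generation. In a varying environment, Cohn \cite{Cohn} determined when the limit has atoms; we know of no criterion for the existence of a density. In a random environment, Tanny \cite{Tanny78} constructed the Seneta--Heyde limit, and Hambly \cite{Hambly} found the exponents of its quenched left tail up to an arbitrarily small error. Damek, Gantert and Kolesko \cite{DGK} proved that, in a stationary ergodic environment, a nondegenerate martingale limit is absolutely continuous on $(0,\infty)$. Recently Chen and Zhang \cite{CZ} treated i.i.d.\ environments with $p_0=0<p_1$ and a uniformly bounded offspring moment of order greater than one. They showed that the quenched density is continuous and that, in the non-lattice case, the annealed density is equivalent to $Gx^{a_0-1}$ at $0$, where $\E[p_1m_0^{a_0}]=1$. Local limit theorems in critical varying environments are given by Xia and Zhang \cite{XZ}.

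In the present paper we study the law of the limit for a given environment. Our first result, Theorem \ref{thmA}, needs no stationarity and no assumption on the rate of growth. For regular offspring laws that allow one-child families, it shows that a density exists if and only if
$$
\sum_j\e^{-xv_j}<\infty\qquad\text{for all }x>0,
$$
where $v_j$ is the variance of the fluctuations still to come when the mean population has size $2^j$, measured in individuals. When this fails, the left tail of $W$ is singular, although a continuous density may exist further to the right. Our second result, Theorem \ref{thmB}, gives quenched versions of all the classical theorems recalled above, for stationary ergodic environments and with no offspring moment beyond the mean.

We split the law of $W$ into dyadic frequency bands and estimate each band after conditioning on a generation adapted to it. This idea comes from stochastic differential equations \cite{FP,DR}. To obtain continuity, we bound each band by a small multiple of the sum of the previous ones and apply a Gronwall argument. For singularity we use that $Z_n$ is an integer: when $v_j$ is small, the lattice carrying $Z_n/\Ex Z_n$ remains visible in $W$, and a lacunary cosine series detects it, as for Riesz products \cite{Peyriere}. The threshold is reminiscent of L\'evy processes whose Lebesgue type changes with time \cite[Section 27]{Sato}. For the left tail we use the first-branching decomposition and a convolution identity from \cite{CZ} in the Schr\"oder case, and exponential tilting, as in \cite{FW}, in the B\"ottcher case.

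The rest of this section contains the model, the assumptions and the results. Section \ref{sec:lemmas} collects the estimates on frequency bands. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:A} and \ref{sec:B}. Extinction in a random environment is treated in Remark \ref{rem:ext}, and examples are given in Remark \ref{rem:ex}.

\medskip

A varying environment is a sequence of generating functions $f_n(s)=\sum_ip_i(n)s^i$, $n\geq0$. Let $N_n$ have generating function $f_n$, mean $m_n\in(0,\infty)$ and variance $\sigma_n^2$. With independent copies $N_{n,i}$ of $N_n$, put
$$
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},\qquad \Pi_n=m_0\cdots m_{n-1},\qquad W_n=\frac{Z_n}{\Pi_n}.
$$
We write $\Pr$ and $\Ex$ for the law and the expectation, $\F_n$ for the $\sigma$-field generated by the $N_{k,i}$ with $k<n$, and $W$ for the a.s.\ limit of the martingale $(W_n)$. If $\Pi_n$ does not tend to infinity, $W$ takes only countably many values.

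\begin{assumption}\label{assA}
We have $\Pi_n\to\infty$ and $\Pr(W>0)>0$, and there is $K\geq1$ such that
$$
m_n\leq K,\qquad \Ex|N_n-m_n|^3\leq K\sigma_n^2<\infty,\qquad n\geq0.
$$
\end{assumption}

The moment conditions hold for uniformly bounded offspring, and for Poisson or geometric offspring with bounded means. Extinction is allowed, and $\Pi_n$ need not be monotone. Define
\begin{equation}\label{defv}
n_j=\max\{n:\Pi_n\leq2^j\},\qquad v_j=4^j\sum_{k\geq n_j}\frac{\sigma_k^2}{m_k^2\Pi_k},\qquad j\geq0,
\end{equation}
and
$$
x_*=\inf\Big\{x>0:\sum_{j\geq0}\e^{-xv_j}<\infty\Big\}\in[0,\infty].
$$

\begin{theorem}\label{thmA}
(i) For every environment there is $x_c\in[0,\infty]$ such that the law of $W$ is singular on $[0,x_c]$ and absolutely continuous on $(x_c,\infty)$.

(ii) Under Assumption \ref{assA}, there is $C$ depending only on $K$ such that the law of $W$ is singular on $(0,x_*/C)$ and has a continuous density on $(Cx_*,\infty)$.

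(iii) If Assumption \ref{assA} holds and $p_1(n)>0$ for all $n$, the following are equivalent:

\quad(a) the law of $W$ is absolutely continuous on $(0,\infty)$;

\quad(b) it has a continuous density on $(0,\infty)$;

\quad(c) $\sum_j\e^{-xv_j}<\infty$ for every $x>0$.
\end{theorem}

For nondecreasing $(v_j)$, condition (c) means that $v_j/\log j\to\infty$. If $\inf_n\sigma_n^2/m_n>0$, then $v_j\geq c2^j$ and (c) holds however slowly $\Pi_n$ grows. When $0<x_*<\infty$, part (ii) locates the threshold only up to the factor $C$.

We turn to random environments. Let $\xi=(\xi_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence with law $\P$, expectation $\E$ and shift $T$. The offspring law $(p_i(\xi_n))_i$ of generation $n$ is determined by $\xi_n$. We write $\Pr_\xi$ and $\Ex_\xi$ for the quenched law and expectation.

\begin{assumption}\label{assB}
We have $p_0(\xi_0)=0$ a.s.\ and $\mu:=\E\log m_0<\infty$. With positive probability, the offspring law of generation $0$ is not a point mass.
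\end{assumption}

Define $h_n=h_n(\xi)$ by $\Ex_\xi\e^{-h_nZ_n}=\e^{-1}$. By Lemma \ref{lemnorm} below, $h_nZ_n$ converges a.s.\ to the Seneta--Heyde limit $W^*\in(0,\infty)$, and there is a scale factor $\beta(\xi)\in(0,1]$ such that
$$
W^*=\beta(\xi)\sum_{i=1}^{Z_1}W_i^*,
$$
where, given $Z_1$, the $W_i^*$ are independent with the law of $W^*$ under $\Pr_{T\xi}$. Whenever $W$ is not a.s.\ zero, it is a multiple of $W^*$ by a factor depending only on $\xi$. Put
$$
F_\xi(x)=\Pr_\xi(W^*\leq x),\qquad \varphi_\xi(z)=\Ex_\xi\e^{-zW^*},\qquad \Lambda_\xi=\log\varphi_\xi .
$$
Let $\uN_n$ be the least possible family size in generation $n$, let $p_*(\xi_n)$ be its probability, and put
$$
\eta(\xi_n)=\inf_{0<|t|\leq\pi}t^{-2}\big(1-|f_n(\e^{\im t})|\big).
$$
The last quantity is positive exactly when the offspring law has span one.

\begin{theorem}\label{thmB}
Under Assumption \ref{assB}, the following hold for almost every $\xi$.

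(i) Under $\Pr_\xi$, $W^*$ has a density $w_\xi$ which is continuous on $(0,\infty)$.

(ii) If $\E\log\eta(\xi_0)>-\infty$, then for every $y_0>0$,
$$
\sup_{k\geq y_0/h_n}\big|h_n^{-1}\Pr_\xi(Z_n=k)-w_\xi(kh_n)\big|\longrightarrow0,\qquad n\to\infty.
$$

(iii) Suppose that $\E\log p_1(\xi_0)>-\infty$, and put $\alpha=-\E\log p_1(\xi_0)/\mu$. There are continuous functions $V_\xi\geq0$ on $(0,\infty)$, with $V_\xi(x)=p_1(\xi_0)V_{T\xi}(x/\beta(\xi))$, such that for every $b<2\alpha$, as $x\downarrow0$,
$$
xw_\xi(x)=V_\xi(x)+O(x^b),\qquad F_\xi(x)\sim\int_0^xV_\xi(y)\frac{\dif y}y=x^{\alpha+o(1)}.
$$

(iv) Suppose that $\P(\uN_0\geq2)>0$ and $\E\log p_*(\xi_0)>-\infty$. For small $x>0$ the equation $-\Lambda_\xi'(\theta)=x$ has a unique solution $\theta=\theta(x)$, and
$$
w_\xi(x)\sim\frac{\exp\{\Lambda_\xi(\theta)+\theta x\}}{\sqrt{2\pi\Lambda_\xi''(\theta)}},\qquad x\downarrow0.
$$
\end{theorem}

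In a constant environment $\beta=1/m_0$, so $x^{-\alpha}V(x)$ is multiplicatively periodic, as in \cite{BB}. In the setting of \cite{CZ}, Jensen's inequality gives $\alpha\geq a_0$, with equality only if $p_1m_0^\alpha=1$ a.s. So the quenched left tail is in general thinner than the annealed one.

We write $f_{k,n}=f_k\circ\cdots\circ f_{n-1}$, and $Z_{k,n}$ for the number of descendants in generation $n$ of one individual of generation $k$. Constants $c,C$ may change from line to line. In a random environment they may depend on $\xi$, and quenched statements refer to a $T$-invariant set of full measure.

\section{Auxiliary Lemmas}\label{sec:lemmas}

For a function $\phi$ put $\hat\phi(s)=\int\e^{\im sy}\phi(y)\dif y$ and $\phi_\theta(y)=\theta\phi(\theta y)$. Fix an even real Schwartz function $\rho$ with $\hat\rho=1$ on $[-1,1]$ and $\hat\rho=0$ outside $[-2,2]$, and let $\kappa=\rho_2-\rho$. Then $\hat\kappa$ is supported in $\{1\leq|r|\leq4\}$, and for any random variable $X$,
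\begin{equation}\label{inv}
\Ex\kappa_\theta(y-X)=\frac\theta{2\pi}\int\hat\kappa(r)\,\e^{-\im r\theta y}\,\Ex\e^{\im r\theta X}\dif r.
\end{equation}
The measures $\Ex\rho_{2^j}(y-X)\dif y$ converge vaguely to the law of $X$, and $\rho_{2\theta}-\rho_\theta=\kappa_\theta$. Hence $X$ has a continuous density on any open set where $\sum_j\Ex\kappa_{2^j}(y-X)$ converges locally uniformly.

We start with a deterministic environment. The first lemma is a Kesten--Stigum criterion that needs no assumption. For earlier criteria see \cite{Goettge,Tanny88,DSB,Kersting}. Put $Y_n=(N_n-m_n)/\Pi_{n+1}$.

\begin{lemma}\label{lemKS}
For every environment,
$$
\Pr(W>0)>0\iff\sum_n\Pi_n\Ex\big[Y_n^2\wedge|Y_n|\big]<\infty\iff\Ex W=1.
$$
\end{lemma}

\begin{proof}
Given $\F_n$, the increment $W_{n+1}-W_n$ is a sum of $Z_n$ independent copies of $Y_n$. Since $\e^{-y}\geq1-y+\e^{-1}(y^2\wedge|y|)$ and $\Ex Y_n=0$,
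$$
\Ex\e^{-W_{n+1}}-\Ex\e^{-W_n}\geq\e^{-1}\,\Ex\big[W_n\e^{-W_n}\big]\,\Pi_n\Ex\big[Y_n^2\wedge|Y_n|\big].
$$
The left side is summable. If $\Pr(W>0)>0$, then $\Ex[W_n\e^{-W_n}]$ has a positive limit, so the series converges.

If the series converges, split $Y_n$ into the centred versions of $Y_n\1_{\{|Y_n|\leq1\}}$ and $Y_n\1_{\{|Y_n|>1\}}$. This writes $W_n-1$ as the sum of an $L^2$-bounded martingale and a series that converges absolutely in $L^1$. Hence $\Ex W=1$.
\end{proof}

Let $X_n=\lim_kZ_{n,k}/\Pi_k$. Given $\F_n$, $W$ is a sum of $Z_n$ independent copies of $X_n$.

Suppose that Assumption \ref{assA} holds. If $\Pi_{n+1}\geq2K$, then $\Ex|Y_n|^3\leq\frac12\Ex Y_n^2$, so $\Ex[Y_n^2\wedge|Y_n|]\geq\frac12\Ex Y_n^2$. By Lemma \ref{lemKS},
$$
s_n^2:=\sum_{k\geq n}\delta_k<\infty,\qquad\text{where}\quad\delta_k:=\Pi_k\Ex Y_k^2=\frac{\sigma_k^2}{m_k^2\Pi_k}.
$$
Thus $v_j=4^js_{n_j}^2$, and orthogonality of martingale increments gives
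\begin{equation}\label{mom}
\Ex X_n=\frac1{\Pi_n},\qquad\Var X_n=\frac{s_n^2}{\Pi_n},\qquad\Ex[(W-W_n)^2|\F_n]=W_ns_n^2.
\end{equation}
By the Cauchy--Schwarz inequality, $\sigma_k^4\leq\Ex|N_k-m_k|\,\Ex|N_k-m_k|^3\leq2Km_k\sigma_k^2$. Together with \eqref{defv} and $m_k\leq K$, this gives
\begin{equation}\label{basic}
\delta_k\leq\frac{2K}{\Pi_{k+1}},\qquad\frac{2^j}K<\Pi_{n_j}\leq2^j,\qquad\Pi_k>2^j\ \text{ for }k>n_j.
\end{equation}

\begin{lemma}\label{lemcf}
Under Assumption \ref{assA} there is an integer $\ell=\ell(K)\geq0$ with the following property. For every $j\geq0$ there is $n\geq n_j$ such that
$$
u_j:=4^js_n^2\geq\min\{4^{-\ell}v_{j+\ell},\,2^{j-\ell}\},
$$
and $\psi(s):=\Ex\e^{\im s(X_n-\Ex X_n)}$ satisfies
\begin{equation}\label{psibound}
\tfrac12\leq|\psi(s)|\leq\exp\big(-\tfrac13s^2\Var X_n\big),\qquad|s|\leq2^{j+2}.
\end{equation}
\end{lemma}

\begin{proof}
For any $n$, put $X_{n,k}=Z_{n,k}/\Pi_k$ and $\tau=\Var X_n$. Apply Rosenthal's inequality \cite[Theorem 21.1]{Burkholder} to the martingale $(X_{n,k})_{k\geq n}$, and then conditionally to each of its increments. This gives
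$$
\Ex|X_n-\Ex X_n|^3\leq C\,\Ex\Big(\sum_{k\geq n}\delta_kX_{n,k}\Big)^{3/2}+C\sum_{k\geq n}\Ex Z_{n,k}\,\Ex|Y_k|^3 .
$$
By Minkowski's inequality and $\Ex X^{3/2}\leq(\Ex X\,\Ex X^2)^{1/2}$, the first expectation is at most
$$
s_n^3\,\Pi_n^{-1}(\Pi_n^{-1}+s_n^2)^{1/2}\leq\tau(\Pi_n^{-1}+s_n^2).
$$
The last sum is at most $K\sum_{k\geq n}\delta_k/(\Pi_n\Pi_{k+1})$. So, for some $C_1=C_1(K)$,
$$
\Ex|X_n-\Ex X_n|^3\leq b_n\tau,\qquad b_n:=C_1\Big(s_n^2+\sup_{k\geq n}\Pi_k^{-1}\Big).
$$
In particular $\tau\leq b_n^2$. For $|s|b_n\leq1$ we therefore have $s^2\tau\leq1$ and $|\psi(s)-1+s^2\tau/2|\leq s^2\tau/6$, which imply the two inequalities in \eqref{psibound}.

Choose $\ell\geq0$ with $2^\ell\geq20KC_1$ and put $J=j+\ell$. Let $n$ be the least integer $n\geq n_J$ with $s_n^2\leq4K2^{-J}$. By \eqref{basic}, $b_n\leq5KC_12^{-J}\leq2^{-j-2}$, so \eqref{psibound} holds. If $n=n_J$, then $u_j=4^{-\ell}v_J$. Otherwise $s_n^2=s_{n-1}^2-\delta_{n-1}\geq2K2^{-J}$ by \eqref{basic}, and $u_j\geq2^{j-\ell}$.
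\end{proof}

Put $\omega(y)=(1+y^2)^{-1}$, $g_j(y)=\Ex\rho_{2^j}(y-W)$ and $d_j=g_{j+1}-g_j$.

\begin{lemma}\label{lemband}
Under Assumption \ref{assA}, for $j\geq0$, $\theta=2^j$ and $y>0$,
$$
|d_j(y)|\leq C\e^{-yu_j/8}\,(\omega_\theta*|g_j|)(y)+\frac C{\theta y^2}.
$$
\end{lemma}

\begin{proof}
Take $n$ and $\psi$ from Lemma \ref{lemcf}, and put $\tau=\Var X_n$ and $A=Z_n\theta^2\tau=W_nu_j$. We have $|\psi'(s)|\leq|s|\tau$ and $|\psi''|\leq\tau$. By \eqref{psibound}, on $1\leq|r|\leq4$ the function $r\mapsto\psi(r\theta)^{Z_n}$ and its first two derivatives are bounded by $C(1+A)^2\e^{-A/3}$. Apply \eqref{inv} conditionally on $\F_n$, directly and after two integrations by parts. We obtain
\begin{equation}\label{condband}
\big|\Ex[\kappa_\theta(y-W)|\F_n]\big|\leq C(1+A)^2\e^{-A/3}\,\omega_\theta(y-W_n).
\end{equation}
On $\{W_n<y/2\}$ the right side is at most $C/(\theta y^2)$. Next,
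\begin{equation}\label{peetre}
\omega(z+z')\geq\tfrac12\,\omega(z)\,\omega(z'),\qquad z,z'\in\R.
\end{equation}
By \eqref{peetre}, Jensen's inequality and \eqref{mom},
$$
\Ex[\omega_\theta(y-W)|\F_n]\geq\frac{\omega_\theta(y-W_n)}{2(1+A)}.
$$
So on $\{W_n\geq y/2\}$ the right side of \eqref{condband} is at most $C\e^{-yu_j/8}\Ex[\omega_\theta(y-W)|\F_n]$.

It remains to show that $\Ex\omega_\theta(y-W)\leq C(\omega_\theta*|g_j|)(y)$. Let $\phi\geq0$ be a nonzero Schwartz function with $\hat\phi$ supported in $[-1,1]$, and put $\omega^*=\omega*\phi$. By \eqref{peetre}, $c\,\omega\leq\omega^*\leq C\omega$. Moreover $\omega^*_\theta*\rho_\theta=\omega^*_\theta$, so $\Ex\omega_\theta^*(y-W)=(\omega_\theta^**g_j)(y)$. This proves the claim.
\end{proof}

In the next two lemmas Assumption \ref{assB} is in force. The first is the Seneta--Heyde theorem, due in this setting to Tanny \cite{Tanny78}. We give a proof because we need the scale factors.

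\begin{lemma}\label{lemnorm}
There is a measurable $\beta(\xi)\in(0,1]$ with $\E\log\beta=-\mu$ such that, with $\beta_n=\prod_{k=0}^{n-1}\beta(T^k\xi)$, the following hold a.s.

(i) As $M$ increases from $n$, the ratio $\beta_{n,M}:=h_M(\xi)/h_{M-n}(T^n\xi)$ decreases from $h_n$ to $\beta_n$. Both $h_n$ and $\beta_n$ are $\e^{-\mu n+o(n)}$.

(ii) The sequence $\e^{-h_nZ_n}$ is a martingale, and $h_nZ_n\to W^*\in(0,\infty)$. The limit is not constant under $\Pr_\xi$, and
\begin{equation}\label{decomp}
W^*=\beta_n\sum_{i=1}^{Z_n}W_i^*,
\end{equation}
where, given $\F_n$, the $W^*_i$ are independent with the law of $W^*$ under $\Pr_{T^n\xi}$.
\end{lemma}

\begin{proof}
(i) The function $\Gamma_k(h)=-\log f_k(\e^{-h})$ is a concave increasing bijection of $[0,\infty)$ with $h\leq\Gamma_k(h)\leq m_kh$. We have $h_0=1$ and $h_k=\Gamma_k(h_{k+1})$, so $h_n$ is nonincreasing and $h_n\geq1/\Pi_n$. If $h_{k+1}\leq\delta$, then $h_k/h_{k+1}\geq\Gamma_k(\delta)/\delta$. Taking $\delta=1$, the ergodic theorem shows that $h_n\to0$. Since $\E\log(\Gamma_0(\delta)/\delta)\uparrow\mu$ as $\delta\downarrow0$, it then shows that $h_n=\e^{-\mu n+o(n)}$.

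The numerator and the denominator of $\beta_{n,M}$ are orbits of the same maps $\Gamma_M^{-1}$, started from $h_n\leq1$ and from $1$. As $\Gamma_M^{-1}(h)/h$ is nondecreasing, their ratio is nonincreasing. Put $\beta=\lim_M\beta_{1,M}$. Telescoping gives $\beta_{n,M}\to\beta_n$ and $h_M=\prod_{k<M}\beta_{1,M-k}(T^k\xi)$. Hence
$$
\sum_{k=1}^M\E[-\log\beta_{1,k}]=\E[-\log h_M]\leq M\mu,
$$
and $\E[-\log\beta]\leq\mu$ by monotone convergence. Since $\beta_n\leq h_n$, the ergodic theorem gives equality, and $\beta_n=\e^{-\mu n+o(n)}$.

(ii) The martingale property follows from $h_k=\Gamma_k(h_{k+1})$. So $W^*$ exists in $[0,\infty]$ and $\Ex_\xi\e^{-W^*}=\e^{-1}$, and (i) gives \eqref{decomp}. Let $g(\xi)$ be either $\Pr_\xi(W^*=0)$ or $\Pr_\xi(W^*<\infty)$. Then $g=f_0(g\circ T)\leq g\circ T$, so $g$ is a.s.\ constant. As $\P(p_1<1)>0$, the constant is $0$ or $1$, and $\Ex_\xi\e^{-W^*}=\e^{-1}$ forces $0<W^*<\infty$. Finally, some $Z_n$ takes two different values with positive probability, so $W^*$ is not constant by \eqref{decomp}.
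\end{proof}

By convexity, $\Ex_\xi[Z_{k+1}^{-1}|\F_k]\leq Z_k^{-1}\Ex_\xi N_k^{-1}$. Therefore
\begin{equation}\label{harm}
\Ex_\xi Z_{k,n}^{-1}\leq\prod_{i=k}^{n-1}\Ex_\xi N_i^{-1},\qquad\text{and}\qquad\Ex_\xi Z_n^{-1}\leq\e^{-5\varepsilon n}\ \text{ for large }n,
\end{equation}
for a deterministic $\varepsilon\in(0,\mu)$, fixed from now on. Here we used the ergodic theorem and $-\mu\leq\E\log\Ex_\xi N_0^{-1}<0$.

Let $X$ be $W^*$, or $h_MZ_M$ with $M\geq n$. Since $\Ex_\xi[1-\e^{-X}|\F_n]\leq h_nZ_n$, Markov's inequality gives, for $y>0$,
\begin{equation}\label{markov}
(y\wedge1)\,\Pr_\xi(X\geq y/2|\F_n)\leq Ch_nZ_n.
\end{equation}
For $\phi\in\{\rho,\kappa\}$ we have $|\phi_\theta(y-X)|\leq C\theta\1_{\{X\geq y/2\}}+C/y$, and so
\begin{equation}\label{crude}
(y\wedge1)\,\Ex_\xi\big[|\phi_\theta(y-X)|\,\big|\F_n\big]\leq C(1+\theta h_nZ_n).
\end{equation}

If $\P(G)>0$, the times $n$ with $T^n\xi\in G$ have positive density, so the ratio of consecutive such times tends to $1$. We call them visits to $G$.

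\begin{lemma}\label{lemRE}
For almost every $\xi$ there is $C$ such that, for all $\theta\geq1$ and $y>0$,
$$
|\Ex_\xi\e^{\im\theta X}|+(y\wedge1)\,|\Ex_\xi\kappa_\theta(y-X)|\leq C\theta^{-\varepsilon/\mu}.
$$
This holds for $X=W^*$, and for $X=h_MZ_M$ whenever $\theta\leq\e^{(\mu-\varepsilon/2)M}$.
\end{lemma}

\begin{proof}
Let $G_L$ be the set of $\xi$ such that $|\Ex_\xi\e^{\im tX}|\leq1-t^2/L$ for $|t|\leq1/L$, both for $X=W^*$ and for all $X=h_MZ_M$ with $M\geq L$. If $D$ is the difference of two independent copies of $X$, then
$$
1-|\Ex_\xi\e^{\im tX}|^2\geq\tfrac14t^2\,\Ex_\xi[D^2;|D|<L],\qquad|t|\leq1/L.
$$
Since $h_MZ_M\to W^*$ and $W^*$ is not constant, Fatou's lemma shows that almost every $\xi$ lies in some $G_L$. Fix an integer $L$ with $\P(G_L)>0$.

It is enough to treat large $\theta$. Choose a visit $n=n(\theta)$ to $G_L$ with $(\mu-\varepsilon/4)n\sim\log\theta$. Then $n+L\leq M$ for every $M$ allowed in the statement. Put $\beta_{n,\infty}=\beta_n$, with $M=\infty$ standing for $X=W^*$. Given $\F_n$, the variable $X/\beta_{n,M}$ is a sum of $Z_n$ independent copies of one of the variables in the definition of $G_L$, taken in the environment $T^n\xi$. By Lemma \ref{lemnorm}(i), $\theta\beta_{n,M}=\e^{-\varepsilon n/4+o(n)}$ uniformly in $M$. Hence
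$$
\big|\Ex_\xi[\e^{\im sX}|\F_n]\big|\leq\exp\big(-Z_n\e^{-\varepsilon n/2+o(n)}\big),\qquad\theta\leq|s|\leq4\theta.
$$
On $\{Z_n\geq\e^{\varepsilon n}\}$ this is at most $\exp(-\e^{\varepsilon n/3})$, and we apply \eqref{inv}. The complementary event has probability at most $\e^{-4\varepsilon n}$ by \eqref{harm}, and there we apply \eqref{crude} with $\theta h_n\leq1$. So the left side in the statement is at most
$$
C\theta\exp(-\e^{\varepsilon n/3})+C\e^{\varepsilon n}\e^{-4\varepsilon n}\leq C\theta^{-\varepsilon/\mu}.\qedhere
$$
\end{proof}

\section{The proof of Theorem \ref{thmA}}\label{sec:A}

\begin{proof}
\textbf{Step 1. The threshold.}
Let $\pi_n(k)$ be the mass of the singular part of the law of a sum of $k$ independent copies of $X_n$. It is nonincreasing in $k$, because convolution preserves absolute continuity. Let $\mathcal N$ be a Lebesgue-null Borel set carrying all these countably many singular parts. By martingale convergence,
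$$
\pi_n(Z_n)=\Pr(W\in\mathcal N|\F_n)\longrightarrow\1_{\{W\in\mathcal N\}}\qquad\text{a.s.}
$$
Let $Z'$ be an independent copy of $Z$, with limit $W'$. On $\{W<W'\}$ we have $Z_n\leq Z_n'$ for large $n$. Therefore
$$
\Pr(W<W',\ W\notin\mathcal N,\ W'\in\mathcal N)=0.
$$
Put $x_c=\inf\{x:\Pr(W\leq x,W\notin\mathcal N)>0\}$. The last display gives $\Pr(W>x_c,W\in\mathcal N)=0$. The law of $W$ is absolutely continuous off $\mathcal N$, and this part does not charge $[0,x_c]$. This proves (i).

\medskip
\textbf{Step 2. A continuous density above the threshold.}
Let $a>8\cdot4^\ell x_*$. By Lemma \ref{lemcf}, $\sum_j\e^{-au_j/8}<\infty$. Put
$$
\chi(y)=\big(1\wedge(y-a)^+\big)^2,\qquad H_j=\sup_y\chi(y)|g_j(y)|<\infty.
$$
We have $\chi(y)\leq2\chi(z)+2(y-z)^2$. For $\theta=2^j$ we also have $z^2\omega_\theta(z)\leq1$ and $\|g_j\|_1\leq\|\rho\|_1$. Therefore
$$
\chi(y)(\omega_\theta*|g_j|)(y)\leq2\pi H_j+2\|\rho\|_1.
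$$
Since $\chi(y)\leq y^2$ and $\chi$ vanishes on $(-\infty,a]$, Lemma \ref{lemband} yields
\begin{equation}\label{gronwall}
\sup_y\chi(y)|d_j(y)|\leq C\big(\e^{-au_j/8}+2^{-j}\big)(H_j+1).
\end{equation}
Thus $H_{j+1}+1\leq(H_j+1)(1+C\e^{-au_j/8}+C2^{-j})$, and $(H_j)$ is bounded. By \eqref{gronwall} again, $\sum_jd_j$ converges locally uniformly on $(a,\infty)$. Hence $W$ has a continuous density on $(8\cdot4^\ell x_*,\infty)$.

\medskip
\textbf{Step 3. Singularity below the threshold.}
Let $0<x<x_*/181$, and put
$$
e_j=\e^{-90xv_j},\qquad b_j=\frac{e_j}{1+v_j}.
$$
Then $\sum_je_jb_j\geq c\sum_j\e^{-181xv_j}=\infty$. The indices with $v_j>2^j/100$ contribute a finite amount. Fix an integer $L$ with $2^L\geq6K$. There is then a set $\mathcal J$, contained in one residue class modulo $L$, such that $v_j\leq2^j/100$ on $\mathcal J$ and
$$
S_J:=\sum_{j\in\mathcal J,\,j\leq J}e_jb_j\longrightarrow\infty.
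$$
All indices in the rest of this step belong to $\mathcal J$.

Let $n=n_j$. The variable $\Pi_nX_n$ has mean $1$ and variance $\tau=\Pi_ns_n^2\leq2^{-j}v_j\leq1/100$. Its characteristic function is $\e^{\im t}\Psi(t)$, where $|\Psi(t)-1|\leq45\tau$ for $0\leq t\leq3\pi$. In this range $|\arg\Psi(t)|<\pi/2$, so there is $t_j\in[\pi,3\pi]$ with $t_j+\arg\Psi(t_j)=2\pi$. At $t_j$ the characteristic function is real and at least $1-45\tau\geq\e^{-90\tau}$. Put $\theta_j=t_j\Pi_{n_j}$. Since $Z_n\tau\leq W_nv_j$,
\begin{equation}\label{signal}
\Ex[\cos(\theta_jW)|\F_{n_j}]\geq\exp(-90W_{n_j}v_j).
\end{equation}
By \eqref{basic}, $\pi2^j/K\leq\theta_j\leq3\pi2^j$, and so $\theta_j\geq2\theta_i$ for $i<j$. Consider
$$
R_J(y)=\frac1{S_J}\sum_{j\leq J}b_j\cos(\theta_jy).
$$
For $i\leq j$ we have $|\int_0^x\cos(\theta_iy)\cos(\theta_jy)\dif y|\leq C2^{i-j}$. Hence
\begin{equation}\label{lebvar}
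\int_0^xR_J(y)^2\dif y\leq\frac C{S_J^2}\sum_{j\leq J}b_j^2\leq\frac C{S_J}.
\end{equation}

Put $\Delta_j=\cos(\theta_jW)-\Ex[\cos(\theta_jW)|\F_{n_j}]$. It is orthogonal to every bounded $\F_{n_j}$-measurable variable. So for $i<j$, by \eqref{mom},
$$
|\Ex\Delta_i\Delta_j|=\big|\Ex\big[\big(\cos(\theta_iW)-\cos(\theta_iW_{n_j})\big)\Delta_j\big]\big|\leq2\theta_is_{n_j}\leq6\pi2^{i-j}\sqrt{v_j}.
$$
Using $2b_ib_j\sqrt{1+v_j}\leq b_i^2+b_j^2(1+v_j)$, we get
\begin{equation}\label{probvar}
\Ex\Big(\frac1{S_J}\sum_{j\leq J}b_j\Delta_j\Big)^2\leq\frac C{S_J^2}\sum_{j\leq J}b_j^2(1+v_j)=\frac C{S_J}.
\end{equation}

Let $J\to\infty$ along a sequence on which $\sum1/S_J<\infty$. By \eqref{lebvar}, $R_J(y)\to0$ for Lebesgue-almost every $y\in(0,x)$. On $\{W<x\}$, the right side of \eqref{signal} is at least $e_j$ for all large $j$. With \eqref{probvar}, this gives $\liminf R_J(W)\geq1$ a.s.\ on $\{W<x\}$. So the law of $W$ is singular on $(0,x)$. Letting $x\uparrow x_*/181$ completes the proof of (ii).

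\medskip
\textbf{Step 4. The equivalence.}
By (ii), (c) implies (b), and (b) implies (a). If (c) fails, then $x_*>0$ and the law of $W$ is singular on some interval $(0,x)$. By \eqref{mom},
$$
\Ex[X_n(x-X_n)]=\Pi_n^{-1}\big(x-\Pi_n^{-1}-s_n^2\big)>0
$$
for large $n$. Therefore $\Pr(0<W<x)\geq\Pr(Z_n=1)\Pr(0<X_n<x)>0$, and (a) fails.
\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{sec:B}

\begin{proof}
\textbf{Step 1. The density.}
By Lemma \ref{lemRE}, the series $\sum_j\Ex_\xi\kappa_{2^j}(y-W^*)$ converges uniformly on each $[y_0,\infty)$. As $W^*>0$, this proves (i). The same bound gives
\begin{equation}\label{supyw}
\sup_{0<y\leq1}yw_\xi(y)<\infty.
\end{equation}

\medskip
\textbf{Step 2. The local limit theorem.}
Let $X=h_MZ_M$, and let $\Theta$ be the largest power of $2$ not exceeding $\e^{(\mu-\varepsilon/2)M}$. For fixed $j$, $\Ex_\xi\rho_{2^j}(y-X)$ converges to $\Ex_\xi\rho_{2^j}(y-W^*)$ uniformly in $y$ as $M\to\infty$. Lemma \ref{lemRE} controls the remaining bands. Hence
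$$
\sup_{y\geq y_0}\big|\Ex_\xi\rho_\Theta(y-X)-w_\xi(y)\big|\longrightarrow0.
$$
Let $y=kh_M\geq y_0$. Since $\Theta h_M=\e^{-\varepsilon M/2+o(M)}$, for large $M$ we have
$$
D:=\frac{\1_{\{Z_M=k\}}}{h_M}-\rho_\Theta(y-X)=\frac1{2\pi h_M}\int_{-\pi}^\pi\e^{\im t(Z_M-k)}\Big(1-\hat\rho\Big(\frac t{\Theta h_M}\Big)\Big)\dif t.
$$
The integrand vanishes for $|t|\leq\Theta h_M$, and $\eta(\xi_{M-1})=\e^{-o(M)}$ by the ergodic theorem. So on $\{Z_{M-1}\geq\e^{2\varepsilon M}\}$,
$$
\big|\Ex_\xi[D|\F_{M-1}]\big|\leq\frac C{h_M}\exp\big(-\eta(\xi_{M-1})(\Theta h_M)^2\e^{2\varepsilon M}\big)\longrightarrow0.
$$
The complementary event has probability at most $C\e^{-3\varepsilon M}$ by \eqref{harm}. On it, \eqref{markov} and \eqref{crude} give
$$
\Ex_\xi\big[|D|\,\big|\F_{M-1}\big]\leq C\big(1+h_M^{-1}h_{M-1}Z_{M-1}\big)\leq\e^{2\varepsilon M+o(M)}.
$$
Thus $\Ex_\xi D\to0$ uniformly in $k$, which proves (ii).

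\medskip
\textbf{Step 3. The Schr\"oder case.}
Put $\gamma=\alpha\mu$ and fix $\gamma'\in(\gamma/2,\gamma)$. We first show that for all large $n$ and all $k\geq0$,
\begin{equation}\label{fdecay}
f_{-k,n}(3/4)\leq C\e^{-\gamma'(n+k)}.
\end{equation}
Choose $\delta\in(0,1)$ with $(1-\delta)\E[-\log(p_1(\xi_0)+\delta)]>\gamma'$, and let $n'=\lfloor(1-\delta)n\rfloor$. By \eqref{harm} and the ergodic theorem, $f_{n',n}(3/4)\leq C\Ex_\xi Z_{n',n}^{-1}\leq\delta$ for large $n$. Since $f_i(u)\leq u$ and $f_i(u)\leq u(p_1(\xi_i)+u)$,
$$
f_{-k,n}(3/4)\leq\prod_{i=-k}^{n'-1}\big(p_1(\xi_i)+\delta\big).
$$
The ergodic theorem for $T$ and for $T^{-1}$ now gives \eqref{fdecay}.

Put $U_\xi(x)=xw_\xi(x)$ and
$$
B_\xi(x)=U_\xi(x)-p_1(\xi_0)U_{T\xi}(x/\beta(\xi)).
$$
Then $B_\xi$ is continuous and nonnegative, and $B_\xi(x)/x$ is the density of $W^*$ on $\{Z_1\geq2\}$. For $k\geq0$ let
$$
P_{-k}=\prod_{i=-k}^{-1}p_1(\xi_i)^{-1},\qquad\beta_{-k}=\prod_{i=-k}^{-1}\beta(T^i\xi)^{-1},
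$$
and define
\begin{equation}\label{defV}
V_\xi(x)=\lim_{k\to\infty}P_{-k}U_{T^{-k}\xi}(x/\beta_{-k})=U_\xi(x)+\sum_{k\geq1}P_{-k}B_{T^{-k}\xi}(x/\beta_{-k}).
\end{equation}
The first expression shows that $V_\xi(x)=p_1(\xi_0)V_{T\xi}(x/\beta(\xi))$.

By \eqref{supyw} there is $L\geq1$ such that
$$
G=\Big\{\xi:\ \sup_{y\leq1}U_\xi(y)\leq L,\ \ F_\xi(1/L)\leq\tfrac12\leq F_\xi(L)\Big\}
$$
has positive probability. If $\xi\in G$, $y\leq1/L$ and $j\geq2$, symmetry gives
$$
yw_\xi^{*j}(y)=j\int_0^yU_\xi(z)\,w_\xi^{*(j-1)}(y-z)\dif z\leq jLF_\xi(y)^{j-1}\leq jL2^{1-j},
$$
and the final bound also holds for $j=1$.

Let $n$ be a large visit to $G$ and let $x\leq\beta_n/L$. Apply \eqref{decomp} at generation $n$ and sum the last bound over the number $j$ of individuals in that generation. By convexity, $f'(1/2)\leq4f(3/4)$ for any generating function $f$. Hence
\begin{equation}\label{Ubound}
U_\xi(x)\leq Lf_{0,n}'(1/2)\leq C\e^{-\gamma'n}.
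\end{equation}
Do the same for the process started in generation $-k$, on the event that its first family has at least two members. With $u=f_{-k+1,n}(1/2)$ we have $f_{-k}'(u)-p_1(\xi_{-k})\leq m_{-k}u$, and so
\begin{align*}
B_{T^{-k}\xi}(x/\beta_{-k})&\leq L\big(f_{-k}'(u)-p_1(\xi_{-k})\big)f_{-k+1,n}'(1/2)\\
&\leq4Lm_{-k}f_{-k+1,n}(3/4)^2\leq Cm_{-k}\e^{-2\gamma'(n+k)}.
\end{align*}
Now $P_{-k}m_{-k}=\e^{\gamma k+o(k)}$ and $2\gamma'>\gamma$. So the series in \eqref{defV} converges uniformly on $(0,\beta_n/L]$, and there
\begin{equation}\label{Verr}
0\leq V_\xi(x)-U_\xi(x)\leq C\e^{-2\gamma'n}.
\end{equation}
In particular, $V_\xi$ is finite and continuous on some interval $(0,r(\xi))$. This extends to $(0,\infty)$, because $V_\xi(x)=P_{-k}V_{T^{-k}\xi}(x/\beta_{-k})$, where $\beta_{-k}\to\infty$ and, by recurrence, $r(T^{-k}\xi)$ does not tend to $0$.

Given a small $x$, take for $n$ the last visit to $G$ with $\beta_n\geq Lx$. Then $\mu n\sim\log(1/x)$. As $\gamma'$ is arbitrarily close to $\gamma$, \eqref{Verr} gives $xw_\xi(x)=V_\xi(x)+O(x^b)$ for every $b<2\alpha$, and \eqref{Ubound} gives $F_\xi(x)\leq x^{\alpha+o(1)}$. If instead $n$ is the first visit to $G$ with $\beta_n\leq x/L$, then
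$$
F_\xi(x)\geq\Pr_\xi(Z_n=1)\,F_{T^n\xi}(L)\geq\frac12\prod_{i=0}^{n-1}p_1(\xi_i)=x^{\alpha+o(1)}.
$$
Integrating the expansion of $w_\xi$, with $b>\alpha$, completes the proof of (iii).

\medskip
\textbf{Step 4. The B\"ottcher case.}
Put $\nu=\E\log\uN_0\in(0,\mu)$ and $\uZ_n=\prod_{k=0}^{n-1}\uN_k=\e^{\nu n+o(n)}$, so that $Z_n\geq\uZ_n$. Let $\Ex_\xi^t$ be the expectation under the law tilted by $\e^{-tW^*}/\varphi_\xi(t)$, and put
$$
\zeta_{\xi,t}(r)=\Ex_\xi^t\e^{\im rW^*}=\varphi_\xi(t-\im r)/\varphi_\xi(t).
$$
We claim that for almost every $\xi$ there is $L\geq2$ such that
\begin{equation}\label{tiltgood}
|\zeta_{\xi,t}(r)|\leq\min\Big\{1-\frac{r^2\wedge1}L,\ L|r|^{-\varepsilon/\mu}\Big\},\qquad0<t\leq1,\ r\neq0.
\end{equation}
Indeed, if $W'$ is an independent copy of $W^*$, then
$$
1-|\zeta_{\xi,t}(r)|^2\geq\Ex_\xi\big[\e^{-W^*-W'}\big(1-\cos(r(W^*-W'))\big)\big]\geq c(r^2\wedge1).
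$$
The last step uses (i), with Fatou's lemma near $r=0$ and the Riemann--Lebesgue lemma at infinity. Also, $\varphi_\xi(t-\im r)$ is the average of $\Ex_\xi\e^{\im(r+z)W^*}$ over a Cauchy variable $z$ of scale $t$. So Lemma \ref{lemRE} and $\varphi_\xi(t)\geq\e^{-1}$ give the second bound. Fix $L$ such that the set $G$ of environments satisfying \eqref{tiltgood} has positive probability.

For large $\theta$, let $n$ be the first visit to $G$ with $t:=\theta\beta_n\leq1$. Then $t=\e^{-o(n)}$. Under $\Ex_\xi^\theta$ and given $Z_n$, the terms in \eqref{decomp} are independent with characteristic function $\zeta_{T^n\xi,t}$. By \eqref{tiltgood}, each has variance at least $2/L$, and $|\zeta_{T^n\xi,t}|^k$ has a uniformly bounded integral for any fixed $k>\mu/\varepsilon$. With $r_0=\uZ_n^{-2/5}$ we obtain
\begin{equation}\label{high}
\Lambda_\xi''(\theta)\geq c\beta_n^2\uZ_n,\qquad\int_{|s|\geq r_0/\beta_n}|\zeta_{\xi,\theta}(s)|\dif s\leq\frac C{\beta_n}\exp\big(-c\uZ_n^{1/5}\big).
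\end{equation}

For the low frequencies, put
$$
\delta=\frac\nu{30\mu},\qquad n'=\lfloor(1-\delta)n\rfloor,\qquad u(z)=\varphi_{T^{n'}\xi}(z\beta_{n'}).
$$
Then $\varphi_\xi(z)=f_{0,n'}(u(z))$, and $t':=\theta\beta_{n'}\geq1$ for large $\theta$. By convexity $\varphi_{T^n\xi}(t)\leq1-(1-\e^{-1})t$, so
\begin{equation}\label{usmall}
u(\theta)=f_{n',n}\big(\varphi_{T^n\xi}(t)\big)\leq\varphi_{T^n\xi}(t)^{\uZ_n/\uZ_{n'}}\leq\exp\big(-\e^{\nu\delta n+o(n)}\big).
\end{equation}
By Jensen's inequality, $u(\theta)\geq\e^{-t'}$, that is, $\Ex^{t'}_{T^{n'}\xi}\e^{t'W^*}\leq\e^{t'}$. Using Jensen's inequality again, on the disc $|z-\theta|\leq1/(4\beta_{n'})$ we get
\begin{equation}\label{uvar}
|u(z)/u(\theta)-1|\leq\Ex^{t'}_{T^{n'}\xi}\e^{W^*/4}-1\leq\e^{1/4}-1<\tfrac12.
\end{equation}
For complex $|u|\leq1$ we have
$$
f_k(u)=p_*(\xi_k)\,u^{\uN_k}(1+\epsilon_k(u)),\qquad|\epsilon_k(u)|\leq|u|/p_*(\xi_k),\qquad|f_k(u)|\leq|u|.
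$$
Iterating, $f_{0,n'}(u)$ is a positive constant times
$$
u^{\uZ_{n'}}\prod_{k<n'}\big(1+\epsilon_k(f_{k+1,n'}(u))\big)^{\uZ_k}.
$$
Since $\sum_{k<n'}\uZ_k/p_*(\xi_k)\leq\e^{Cn}$, the estimates \eqref{usmall} and \eqref{uvar} show that for $u=u(z)$ this product over $k$ tends to $1$, uniformly on the disc. So $\Lambda_\xi$ is analytic on the disc, and $|\Lambda_\xi(z)-\Lambda_\xi(\theta)|\leq C\uZ_{n'}$ there. Cauchy's estimates give
\begin{equation}\label{cauchy}
|\Lambda_\xi^{(k)}(z)|\leq C\uZ_{n'}\beta_{n'}^k,\qquad|z-\theta|\leq\frac1{8\beta_{n'}},\quad k=1,2,3.
\end{equation}
As $\nu<\mu$, the case $k=1$ shows that the strictly decreasing function $-\Lambda_\xi'$ tends to $0$. Hence $\theta(x)$ is well defined for small $x$ and tends to infinity as $x\downarrow0$.

Let $\theta=\theta(x)$. For $|s|\leq r_0/\beta_n$ we have $|s|\beta_{n'}\to0$ and
$$
|s|^3\uZ_{n'}\beta_{n'}^3\leq\e^{-\nu n/5+3\mu\delta n+o(n)}\longrightarrow0.
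$$
By Taylor's formula and \eqref{cauchy}, uniformly in this range,
$$
\e^{-\im sx}\zeta_{\xi,\theta}(s)=(1+o(1))\,\e^{-s^2\Lambda_\xi''(\theta)/2}.
$$
Moreover $(r_0/\beta_n)^2\Lambda_\xi''(\theta)\to\infty$ by \eqref{high}. The integral in \eqref{high} is $o(\Lambda_\xi''(\theta)^{-1/2})$ by \eqref{cauchy} with $k=2$. Fourier inversion for the tilted density now yields
$$
\e^{-\theta x-\Lambda_\xi(\theta)}w_\xi(x)=\frac1{2\pi}\int_\R\e^{-\im sx}\zeta_{\xi,\theta}(s)\dif s\sim\frac1{\sqrt{2\pi\Lambda_\xi''(\theta)}},
$$
which is (iv).
\end{proof}

\begin{remark}\label{rem:ext}
The assumption $p_0=0$ is no restriction for the law of the limit. Suppose that $\P(p_0(\xi_0)>0)>0$, that $\E\log^+m_0<\infty$, and that the extinction probability $q$ satisfies $q(\xi)<1$ a.s. Put $q_n=q(T^n\xi)$, which is a.s.\ positive. Given survival, the number $\tilde Z_n$ of individuals with an infinite line of descent is a branching process in the stationary ergodic environment
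$$
\tilde f_n(s)=\frac{f_n(q_{n+1}+(1-q_{n+1})s)-q_n}{1-q_n}.
$$
This environment satisfies Assumption \ref{assB}. Indeed, $\tilde\Pi_n\leq\Pi_n/(1-q_0)$, and families of sizes $1$ and $2$ are both possible whenever $\Pr_\xi(N_n\geq2)>0$.

Given $\F_n$, $\tilde Z_n$ is binomial with parameters $Z_n$ and $1-q_n$. As $\tilde h_n\to0$, Chebyshev's inequality shows that $\tilde h_n(1-q_n)Z_n-\tilde h_n\tilde Z_n\to0$ in probability. So, on survival, any finite nonzero limit of $Z_n/c_n(\xi)$ is a multiple of the limit for $\tilde Z$. Theorem \ref{thmB}(i) therefore applies to it, and so does (iii) if $\E\log\tilde f_0'(0)>-\infty$.
\end{remark}

\begin{remark}\label{rem:ex}
We end with examples for Theorem \ref{thmA}. Consider binary splitting with
$$
p_1(n)=\lambda_n2^{-n}>0,\qquad p_2(n)=1-p_1(n),\qquad\sum_n\lambda_n2^{-n}\leq1.
$$
Then $2^{n-1}\leq\Pi_n\leq2^n$, and Assumption \ref{assA} holds with $K=2$. Suppose that $\lambda_n=B(\log n)^r$ for large $n$, where $B,r>0$. For large $j$, the ratio $v_j/\lambda_j$ lies between two positive absolute constants.

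The law of $W$ has no atom at any $y>0$. Otherwise $\Pr(W=y|\F_n)\to1$ on $\{W=y\}$, whereas Lemma \ref{lemcf} gives $|\Ex[\e^{\im2^jW}|\F_n]|\leq\e^{-W_nu_j/3}\to0$ on that event.

If $r>1$, then $W$ has a continuous density on $(0,\infty)$. If $r<1$, its law on $(0,\infty)$ is singular continuous. If $r=1$, then $x_*$ is of order $1/B$, so for large $B$ we have $0<Cx_*<1=\Ex W$. In this case both types carry positive mass: the left tail of $W$ is singular continuous, and $W$ has a continuous density on $(Cx_*,\infty)$.

Some regularity condition like the third moment bound is needed. Let $N_n=2+\lfloor2^{0.9n}\rfloor$ with probability $4^{-n-1}$, and $N_n=2$ otherwise. Then $v_j$ is of order $2^{0.8j}$ and $x_*=0$. But the expected number of families of size other than $2$ is finite, so $W$ takes only countably many values.
\end{remark}

\end{document}
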